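\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\Ga{\Gamma}
\def\M{{\bf M}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\ii{{\rm i}}
\def\Ei{\operatorname{Ei}}

\title{Mittag-Leffler functions and sharp monotonicity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest interval on which $\a\mapsto E_\a(x^\a)$ decreases for
every $x>0$. It is $(0,\a_*]$, where $\a_*=8.80\ldots$ is characterized by a
tangency condition. Ferreira and Simon had obtained $(0,2)$ and conjectured an
extension to $(2,4)$. We also prove that $\a\mapsto E_\a(-x^\a)$ increases on
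$(0,1)$ if and only if $x\le e^{-\gamma}$, and decreases there if and only if
$x\ge x_*=0.8994\ldots$, the root of $x\Ei(x)=e^x-1$. Finally, the Mittag-Leffler
distributions are shown to be ordered for the star order. Three further
conjectures of Ferreira and Simon follow.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For $\a>0$, the Mittag-Leffler function is the entire function
$$E_\a(z)\,=\,\sum_{n\ge0}\frac{z^n}{\Ga(1+n\a)}.$$
The functions $E_\a(x^\a)$ and $E_\a(-x^\a)$ describe fractional growth and
fractional relaxation; see \cite{GKMR} for a general account. This paper is
about their dependence on $\a$ when $x>0$ is fixed. For $\a\in(0,1)$ one has
$E_\a(z)=\esp[e^{z\M_\a}]$, where the Mittag-Leffler random variable $\M_\a$ has
a positive density on $(0,\infty)$ and Mellin transform
\begin{equation}\label{Mellin}
\esp[\M_\a^s]\,=\,\frac{\Ga(1+s)}{\Ga(1+\a s)},\qquad \Re s>-1;
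\end{equation}
see e.g.\ \cite{Frechet}. We write $\psi=\Ga'/\Ga$ for the digamma function and
$\gamma$ for Euler's constant. The words ``increasing'' and ``decreasing'' are
used in the strict sense.

Ferreira and Simon \cite[Theorem A]{FS} proved that $\a\mapsto E_\a(x^\a)$
decreases on $(0,2)$ for all $x>0$, using a result of Alzer and Kwong \cite{AK}
on $(0,1)$ and a convex ordering on $(1,2)$. In \cite[Remark 1(a)]{FS} they
conjectured that this persists on $(2,4)$, and they found numerically that it
fails between $\a=25$ and $\a=26$. Our main result gives the exact range. Set
\begin{equation}\label{Phi}
\Phi_\a(x)\,=\,-\frac{\partial}{\partial\a}\big(E_\a(x^\a)\big)
\,=\,\sum_{n\ge1} n\big(\psi(1+n\a)-\log x\big)\frac{x^{n\a}}{\Ga(1+n\a)}.
\end{equation}

\begin{TheoA}
There is a constant $\a_*\in(8.80,\,8.81)$ such that, on $(0,\infty)$,
\begin{itemize}
\item[(a)] $\Phi_\a$ is positive for every $\a<\a_*$;
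\item[(b)] $\Phi_{\a_*}$ is non-negative and has exactly one zero;
\item[(c)] $\Phi_\a$ takes negative values for every $\a>\a_*$.
\end{itemize}
Hence, if $I\subset(0,\infty)$ is a non-degenerate interval, the mapping
$\a\mapsto E_\a(x^\a)$ decreases on $I$ for all $x>0$ if and only if
$I\subset(0,\a_*]$.
\end{TheoA}

The proof starts from the classical subordination formula for Mittag-Leffler
functions; see e.g.\ \cite{Baz}. Once differentiated in the order, this formula
shows that non-negativity of $\Phi_\b$ for a single $\b$ forces positivity of
$\Phi_\a$ for all $\a<\b$. So there is a threshold, and it can be located by
studying two values of the parameter. This is done with a residue computation
and a convexity argument. The numerical input is a table of twelve values of
$\log\Ga$ and $\psi$, together with a few elementary evaluations.

\medskip

We next consider the negative half-line, with $\a\in(0,1)$. Ashurov and
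Sulaymonov \cite[Theorem 3.5]{AS} showed that $\a\mapsto E_\a(-x^\a)$ increases
on $[\a_0,1]$ when $x\le\min(2^{-1/\a_0},e^{-7/2})$, and it follows from
\cite[Theorem B]{FS} that it decreases on $(0,1)$ when $x\ge1$. Both thresholds
can be found exactly. Let $\Ei$ be the exponential integral. The function
\begin{equation}\label{Lambda}
\Lambda(x)\,=\,\Ei(x)-\frac{e^x-1}{x}\,=\,\log x+\gamma-1+\sum_{n\ge1}\frac{x^n}{n\,(n+1)!}
\end{equation}
increases on $(0,\infty)$ and has a unique zero $x_*=0.8994\ldots$

\begin{TheoB}
Let $x>0$. On $(0,1)$, the mapping $\a\mapsto E_\a(-x^\a)$ increases if
$x\le e^{-\gamma}$, decreases if $x\ge x_*$, and is not monotonic if
$e^{-\gamma}<x<x_*$.
\end{TheoB}

By \cite[Theorem B]{FS}, the graphs of $E_\a(-x^\a)$ and $E_\b(-x^\b)$ cross at
a single point $x_{\a,\b}>0$ when $0<\a<\b<1$. Our result says that
$e^{-\gamma}<x_{\a,\b}<x_*$, and that neither constant can be improved. Its
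proof also confirms a conjecture of \cite{FS} on $E_{\a,\a}(-1)$; see Remark
\ref{RemB}.

\medskip

The last result concerns the variables $\M_\a$ themselves. Simon \cite{Frechet}
proved that $\Ga(1+\a)\M_\a$ decreases for the convex order on $[1/2,1)$, and
that $\M_\a/\Ga(1-\a)$ is stochastically smaller than a unit exponential
variable. The first fact was extended to $(0,1)$ in the proof of
\cite[Theorem C]{FS}. Both are traces of a stronger ordering. Let
$q_\a:(0,1)\to(0,\infty)$ be the quantile function of $\M_\a$.

\begin{TheoC}
For $0<\a<\b<1$, the ratio $q_\a/q_\b$ increases on $(0,1)$ from
$\Ga(1-\a)/\Ga(1-\b)$ to $\infty$.
\end{TheoC}

In the terminology of \cite{SS}, $\M_\b$ is smaller than $\M_\a$ for the star
order. Corollaries \ref{C1} and \ref{C3} deduce two more conjectures of
\cite{FS}: the family $\M_\a/\Ga(1-\a)$ is stochastically decreasing, and
$\a\mapsto E_\a(-\lambda x^\a)$ decreases on $(0,1)$ for all $\lambda,x\ge1$.
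The proof splits a Mellin transform into an exponential mixture and a
log-concave factor. This device comes from the work of Simon \cite{Bell} and
Kwa\'snicki \cite{Kw} on bell-shaped densities. Here it is applied to a
derivative in $\a$.

\section{Proof of Theorem A}

Since $\psi$ increases on $(0,\infty)$, the series \eqref{Phi} shows that
\begin{equation}\label{small}
\Phi_\a(x)>0\qquad\text{whenever}\quad \log x\le\psi(1+\a).
\end{equation}
The first lemma provides the threshold.

\begin{Lemm}\label{L1}
For all $\b,x>0$ and $r\in(0,1)$, one has
$$r\,\Phi_{r\b}(x)\,=\,\esp\big[\Phi_\b(x^r\M_r)\big].$$
In particular, if $\Phi_\b\ge0$ on $(0,\infty)$, then $\Phi_\a>0$ on $(0,\infty)$
for all $\a\in(0,\b)$.
\end{Lemm}

\begin{proof}
Let $Z=x^r\M_r$. By \eqref{Mellin},
$\esp[Z^s]/\Ga(1+s)=x^{rs}/\Ga(1+rs)$ for $s>0$. Differentiation in $s$ gives
$$\esp\left[\big(\psi(1+s)-\log Z\big)\frac{Z^s}{\Ga(1+s)}\right]
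\,=\,r\big(\psi(1+rs)-\log x\big)\frac{x^{rs}}{\Ga(1+rs)}.$$
Take $s=n\b$, multiply by $n$ and sum over $n\ge1$. Fubini's theorem applies,
because of \eqref{Mellin} and the bound $Z^s|\log Z|\le Z^{s+1}+1/s$. This proves
the identity. The second assertion follows from \eqref{small}, since $Z$ has a
positive density on $(0,\infty)$.
\end{proof}

The second lemma disposes of large values of $x$ near the threshold.

\begin{Lemm}\label{L2}
If $\a\in[8.8,\,8.81]$ and $x\ge12.5$, then $\Phi_\a(x)>0$.
\end{Lemm}

\begin{proof}
Set $\theta=2\pi/\a$ and $\varphi=5\pi/\a\in(\pi/2,\pi)$. Let $\mathcal H$ be the
upward oriented contour made of the arc $\{|z|=2,\ |\arg z|\le\varphi\}$ and the
rays $\{|z|\ge2,\ \arg z=\pm\varphi\}$. Hankel's formula reads
$$\frac{x^s}{\Ga(1+s)}\,=\,\frac1{2\pi\ii}\int_{\mathcal H}e^{xz}z^{-s-1}\,dz.$$
Differentiating in $s$, taking $s=n\a$ and summing as in \eqref{Phi}, we get
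$$\Phi_\a(x)\,=\,\frac1{2\pi\ii}\int_{\mathcal H}e^{xz}\,
\frac{z^{\a-1}\log z}{(z^\a-1)^2}\,dz.$$
Now shrink the arc to the origin. The poles crossed are
$\omega_k=e^{\ii k\theta}$ with $|k|\le2$. In the variable $w=\log z$ the
integrand is $we^{xe^w}/(4\sinh^2(\a w/2))$, so the residue at $\omega_k$ is
$\a^{-2}(1+\ii k\theta x\omega_k)e^{x\omega_k}$.

On the rays $z=te^{\pm\ii\varphi}$ one has $z^\a=-t^\a$ and $|e^{xz}|\le1$. Their
total contribution is therefore at most
$$\frac1\pi\int_0^\infty\frac{t^{\a-1}(|\log t|+\varphi)}{(1+t^\a)^2}\,dt
\,=\,\frac1{\a^2}\left(5+\frac{2\log2}\pi\right)\,<\,\frac6{\a^2}$$
in absolute value. Since $0.713<\theta<0.714$, we have $1-\cos\theta>0.243$ and
$1-\cos2\theta>0.85$. Hence
$$\big|\a^2e^{-x}\Phi_\a(x)-1\big|\,\le\,
2(1+0.714x)e^{-0.243x}+2(1+1.428x)e^{-0.85x}+6e^{-x}.$$
Each term on the right decreases for $x\ge12.5$, and their sum at $x=12.5$ is
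less than $0.96$.
\end{proof}

For the remaining values of $x$ we return to the series. Write
$\psi_n=\psi(1+n\a)$ and $\ell_n=\log\Ga(1+n\a)$. The following values are
accurate to within $10^{-5}$.
$$\begin{array}{c|ccc|ccc}
\a&\psi_1&\psi_2&\psi_3&\ell_1&\ell_2&\ell_3\\ \hline
8.80&2.23050&2.89604&3.29218&12.35360&35.23264&62.57559\\
8.81&2.23157&2.89714&3.29330&12.37591&35.29057&62.67437
\end{array}$$
They can be checked with Stirling's expansions
\begin{align*}
\log\Ga(z)&=(z-\tfrac12)\log z-z+\tfrac12\log2\pi+\frac1{12z}-\frac1{360z^3}+\varepsilon_1,\\
\psi(z)&=\log z-\frac1{2z}-\frac1{12z^2}+\varepsilon_2,
\end{align*}
in which $0<\varepsilon_1<1/(1260z^5)$ and $0<\varepsilon_2<1/(120z^4)$ for $z>0$.

Let $\a\in[8.8,\,8.81]$ and $I_\a=(\psi_1,\log12.5]$. For $y\in I_\a$, we rewrite
\eqref{Phi} as
\begin{equation}\label{R}
\Phi_\a(e^y)\,=\,(y-\psi_1)\,e^{\a y-\ell_1}\big(R(y)-1\big),
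\end{equation}
where $R=\sum_{n\ge2}R_n$ and
$$R_n(y)\,=\,n\,\frac{\psi_n-y}{y-\psi_1}\,e^{(n-1)\a y+\ell_1-\ell_n}.$$
The table and the monotonicity of $\psi$ give
$\log12.5<2.526<(\psi_1+\psi_2)/2$. So $\psi_n-y>y-\psi_1>0$ on $I_\a$ for
$n\ge2$. Thus $R_n>0$ and
$$(\log R_n)'=(n-1)\a-\frac1{y-\psi_1}-\frac1{\psi_n-y},\qquad
(\log R_n)''=\frac1{(y-\psi_1)^2}-\frac1{(\psi_n-y)^2}>0.$$
In particular, every $R_n$ is strictly convex on $I_\a$, and so is $R$. We
evaluate these functions at $y_0=2.375$.

\smallskip

\emph{Case $\a=8.8$.} The table gives, at $y_0$,
\begin{gather*}
0.9965<R_2<0.9968,\qquad 0.00418<R_3<0.00420,\\
-0.041<R_2'/R_2<-0.039,\qquad 9.58<R_3'/R_3<9.60.
\end{gather*}
So the convex function $S=R_2+R_3$ satisfies $S(y_0)>1.0006$ and
$|S'(y_0)|<0.002$. As $|y-y_0|<0.16$ on $I_\a$, the tangent at $y_0$ yields
$$R(y)\,>\,S(y)\,>\,1.0006-0.002\times0.16\,>\,1,\qquad y\in I_\a.$$
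With \eqref{small}, \eqref{R} and Lemma \ref{L2}, this shows that $\Phi_{8.8}>0$
on $(0,\infty)$.

\smallskip

\emph{Case $\a=8.81$.} The table gives $R_2(y_0)<0.9945$ and $R_3(y_0)<0.0042$.
For $n\ge3$, the concavity of $\psi$ and the convexity of $\log\Ga$ imply
$$\psi_{n+1}-\psi_n\le\psi_3-\psi_2<\psi_n-y_0\qquad\text{and}\qquad
\ell_{n+1}-\ell_n\ge\a\psi_3.$$
Therefore
$$\frac{R_{n+1}(y_0)}{R_n(y_0)}\,\le\,\frac83\,e^{-\a(\psi_3-y_0)}
\,<\,\frac83\,e^{-8}\,<\,10^{-3}.$$
It follows that $R(y_0)<0.9945+0.0042/0.999<1$, so that $\Phi_{8.81}(e^{y_0})<0$.

\smallskip

We can now conclude. The set of those $\a$ for which $\Phi_\a\ge0$ on
$(0,\infty)$ is closed in $(0,\infty)$. It contains $8.8$ and does not contain
$8.81$. By Lemma \ref{L1} it is an interval $(0,\a_*]$ with $8.8\le\a_*<8.81$,
and (a) and (c) hold.

For $\a\in(\a_*,8.81]$, the function $\Phi_\a$ takes a negative value, necessarily
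at a point of $[9,\,12.5]$ by \eqref{small} and Lemma \ref{L2}. Letting
$\a\downarrow\a_*$ and using compactness, we find a zero of $\Phi_{\a_*}$. In
particular $\a_*>8.8$. By \eqref{small}, Lemma \ref{L2} and \eqref{R}, the
logarithm of any zero of $\Phi_{\a_*}$ is a minimum point of the strictly convex
function $R$ on $I_{\a_*}$. So the zero is unique, which proves (b). \qed

\begin{Rem}
(a) Let $\xi_*$ be the zero of $\Phi_{\a_*}$. Then $(\a_*,\xi_*)$ is the only
solution of
$$\Phi_\a(x)\,=\,\Phi_\a'(x)\,=\,0$$
in $[8.8,\,8.81]\times[9,\,12.5]$. Indeed, at a solution one has $R=1$ and $R'=0$.
By convexity $\Phi_\a$ is then non-negative, and it has a zero, so $\a=\a_*$.
Numerically, $\a_*\approx8.803$ and $\xi_*\approx10.75$.

\smallskip

(b) Let $E_{\a,\b}(z)=\sum_{n\ge0}z^n/\Ga(\b+n\a)$. As noted in \cite{FS}, for
$\b>1$ the function $E_{\a,\b}(x^\a)$ is the integral of $E_\a((tx)^\a)$ against
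$(1-t)^{\b-2}dt/\Ga(\b-1)$ on $(0,1)$. Hence $\a\mapsto E_{\a,\b}(x^\a)$ decreases
on $(0,\a_*]$ for all $\b\ge1$ and $x>0$. We do not claim that this range is
optimal for $\b>1$.

\smallskip

(c) If $\a\le\a_*/2$, then $E_\b(x^\b)<E_\a(x^\a)$ for \emph{all} $\b>\a$ and
$x>0$. For $\b>\a_*$, choose $m\ge1$ with $\b'=2^{-m}\b\in(\a_*/2,\a_*]$. The
series of $E_\b(x^\b)$ is a subseries of that of $E_{\b'}(x^{\b'})$, and Theorem A
applies to $\a<\b'$. For $\a\le1$, this inequality is also a special case of
Molteni's recent bound for series with separated exponents \cite{Mol}.
\end{Rem}

\section{Proof of Theorem B}

Fix $\a\in(0,1)$ and set $\sigma=\sin\pi\a$, $\kappa=\cos\pi\a$ and
$D(u)=\cosh\a u+\kappa$. The classical spectral representation of $E_\a(-x^\a)$,
see \cite{GKMR} or \cite[Section 3]{FS}, can be written
$$E_\a(-x^\a)\,=\,\int_\rl e^{-xe^u}g_\a(u)\,du,\qquad
g_\a(u)\,=\,\frac{\sigma}{2\pi D(u)},$$
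where $g_\a$ is an even probability density. As in \cite{FS}, we exploit this
symmetry. Put
$$T_\a(u)=\int_u^\infty g_\a(v)\,dv,\qquad h(y)=ye^{-y},\qquad
k_x(u)=h(xe^{-u})-h(xe^u).$$
Note that $k_x(u)$ is $O(u)$ at zero and $O(e^{-u})$ at infinity. An integration
by parts gives
\begin{equation}\label{rep}
E_\a(-x^\a)\,=\,e^{-x}+\int_0^\infty T_\a(u)\,k_x(u)\,du.
\end{equation}
With $\phi_\a=-\partial_\a T_\a$, it follows that
\begin{equation}\label{drep}
-\frac{\partial}{\partial\a}\big(E_\a(-x^\a)\big)\,=\,\int_0^\infty\phi_\a(u)\,k_x(u)\,du.
\end{equation}
The next lemma compares $\phi_\a$ with its limiting shapes at $\a=0$ and $\a=1$.

\begin{Lemm}\label{L3}
On $(0,\infty)$, the function $\phi_\a$ is positive, $\phi_\a(u)/u$ decreases, and
$(e^u-1)\phi_\a(u)$ increases.
\end{Lemm}

\begin{proof}
We have $\phi_\a(0)=0$, because $T_\a(0)=1/2$, and $\phi_\a(\infty)=0$. Moreover,
$$\phi_\a'\,=\,\partial_\a g_\a\,=\,-\frac{J}{2\pi D},\qquad\text{where}\quad
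J(u)\,=\,\frac{\sigma(u\sinh\a u-\pi\sigma)}{D(u)}-\pi\kappa.$$
Writing $U=\a u>0$ and using $\sinh U\ge U$, we find
$$\frac{D^2J'}\sigma\,=\,D\sinh U+U(1+\kappa\cosh U)+\pi\a\sigma\sinh U
\,\ge\,U(1+\kappa)(1+\cosh U)\,>\,0.$$
So $J$ increases from $J(0)=-\pi$ to $\infty$. Let $u_0$ be its zero. On $(0,u_0)$
the function $\phi_\a'$ is positive and decreasing, and on $(u_0,\infty)$ it is
negative. This gives the first two claims, and the third one on $(0,u_0]$.

On $[u_0,\infty)$, let $\chi(u)=1/(e^{\a u}-1)$. The function
$$K\,=\,\frac{\phi_\a'}{\chi'}\,=\,\frac{J}{\pi\a}\cdot\frac{\cosh U-1}{\cosh U+\kappa}$$
increases there. Thus $\phi_\a(u)=\int_u^\infty K\,|\chi'|>K(u)\chi(u)$, and
$$(\phi_\a/\chi)'\,=\,\chi'(K\chi-\phi_\a)/\chi^2\,>\,0.$$
Finally, $(e^u-1)\chi(u)$ increases, since $e^u-1$ is a strictly convex function
of $e^{\a u}-1$ which vanishes at zero. The product of $\phi_\a/\chi$ and
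$(e^u-1)\chi$ is therefore increasing.
\end{proof}

We need two integrals. The substitutions $y=xe^{\pm u}$ give
\begin{equation}\label{I0}
\int_0^\infty u\,k_x(u)\,du\,=\,-\int_0^\infty e^{-y}\log(y/x)\,dy\,=\,\gamma+\log x.
\end{equation}
The substitutions $t=e^{\pm u}$ give
$$\int_\varepsilon^\infty\frac{k_x(u)}{e^u-1}\,du\,=\,
\int_0^{e^{-\varepsilon}}\frac{xte^{-xt}}{1-t}\,dt
+\int_{e^\varepsilon}^\infty\frac{xe^{-xt}}{1-t}\,dt.$$
Since ${\rm p.v.}\int_0^\infty e^{-xt}(1-t)^{-1}dt=e^{-x}\Ei(x)$, letting
$\varepsilon\to0$ we obtain
\begin{equation}\label{I1}
\int_0^\infty\frac{k_x(u)}{e^u-1}\,du\,=\,xe^{-x}\Ei(x)-(1-e^{-x})\,=\,xe^{-x}\Lambda(x),
\end{equation}
with the notation \eqref{Lambda}.

The sign of $k_x(u)$ is that of $x\sinh u-u$. If $x\ge1$, then $k_x>0$ and
\eqref{drep} is positive. If $x<1$, there is $u_x>0$ such that $k_x$ is negative
on $(0,u_x)$ and positive on $(u_x,\infty)$. Lemma \ref{L3}, \eqref{I0} and
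\eqref{I1} then imply
$$(e^{u_x}-1)\phi_\a(u_x)\;xe^{-x}\Lambda(x)\;<\;\int_0^\infty\phi_\a k_x\;<\;
\frac{\phi_\a(u_x)}{u_x}\,(\gamma+\log x).$$
So \eqref{drep} is positive for $x\ge x_*$ and negative for $x\le e^{-\gamma}$.

It remains to treat $e^{-\gamma}<x<x_*$. As $\a\to0$, we have $g_\a/\a\to1/4$,
with $g_\a\le\a/2$ for $\a\le1/2$. Also $\int_0^\infty k_x=1-2e^{-x}$. Hence
\eqref{rep} and dominated convergence give
$$\frac{E_\a(-x^\a)-1/2}{\a}\,=\,-\int_0^\infty\frac{1/2-T_\a(u)}\a\,k_x(u)\,du
\;\longrightarrow\;-\frac{\gamma+\log x}4\,<\,0.$$
The mapping lies below its limit at $0$ for small $\a$, so it is not
non-decreasing. As $\a\to1$, we have $T_\a(u)/(1-\a)\to1/(e^u-1)$, and
$D\ge\cosh\a u-1$ gives $T_\a(u)/(1-\a)\le2/(e^{u/2}-1)$ for $\a\ge1/2$. Therefore
$$\frac{E_\a(-x^\a)-e^{-x}}{1-\a}\;\longrightarrow\;xe^{-x}\Lambda(x)\,<\,0.$$
The mapping lies below its limit at $1$ for $\a$ close to $1$, so it is not
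non-increasing either. \qed

\begin{Rem}\label{RemB}
Differentiating \eqref{rep} at $x=1$, we get
$$E_{\a,\a}(-1)\,=\,e^{-1}-\int_0^\infty T_\a(u)\big(e^{-u}h'(e^{-u})-e^uh'(e^u)\big)\,du.$$
The bracket is positive because $h'(y)=(1-y)e^{-y}$, and $T_\a(u)$ decreases in
$\a$ by Lemma \ref{L3}. So $\a\mapsto E_{\a,\a}(-1)$ increases on $(0,1)$, as
conjectured in \cite[Remark 5(b)]{FS}.
\end{Rem}

\section{Proof of Theorem C}

A law on $\rl$ is unimodal if its distribution function is convex to the left of
some point and concave to the right of it. We use two classical facts; see
\cite[Chapter 1]{DJ}. Weak limits of unimodal laws are unimodal. The convolution
of a unimodal law with a log-concave density is unimodal (Ibragimov's theorem).

\begin{Lemm}\label{L4}
Let $a>0$, and let $(t_k)_{k\ge1}$ satisfy $t_1>a$ and $t_{k+1}>t_k+1$. Let $\Xi$
be an entire function of order at most one, real on $\rl$, whose zeros are simple
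and are exactly the points $-t_k$. Then
$$\xi\,\mapsto\,\frac{\Xi(\ii\xi)\,\Ga(a+\ii\xi)}{\Xi(0)\,\Ga(a)}$$
is the characteristic function of a unimodal law.
\end{Lemm}

\begin{proof}
Let $A=\{a,a+1,a+2,\ldots\}$. By Hadamard's theorem, there is $d\in\rl$ such that
\begin{equation}\label{Had}
\frac{\Xi(w)\Ga(a+w)}{\Xi(0)\Ga(a)}\,=\,e^{dw}\prod_{k\ge1}\Big(1+\frac w{t_k}\Big)e^{-w/t_k}
\prod_{b\in A}\frac{e^{w/b}}{1+w/b}.
\end{equation}
Let $b_k$ be the largest element of $A$ smaller than $t_k$. Then $b_k\ge t_k-1$,
so that $b_1<t_1<b_2<t_2<\cdots$. By partial fractions,
$$\prod_{k=1}^n\frac{1+w/t_k}{1+w/b_k}\,=\,\pi_0+\sum_{k=1}^n\frac{\pi_k}{1+w/b_k},$$
where
$$\pi_0=\prod_{k=1}^n\frac{b_k}{t_k},\qquad
\pi_k=\Big(1-\frac{b_k}{t_k}\Big)\prod_{j\le n,\,j\ne k}\frac{1-b_k/t_j}{1-b_k/b_j}.$$
These coefficients are positive by the interlacing, and they add up to one. At
$w=\ii\xi$, the factor $1/(1+w/b)$ is the characteristic function of the
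log-concave density $be^{by}{\bf 1}_{\{y<0\}}$. The finite product above thus
corresponds to a mixture of such densities and of $\delta_0$, which is unimodal
with mode zero.

Now truncate \eqref{Had} to $k\le n$ and $b\le b_n$. The additional factors
amount to a translation and to finitely many convolutions with log-concave
densities, so the corresponding law is unimodal. Let $n\to\infty$ and apply
L\'evy's continuity theorem.
\end{proof}

Let $p_\a$ and $P_\a$ be the density and the distribution function of
$\log\M_\a$, and set
$$\rho_\a\,=\,\frac{\partial_\a P_\a}{p_\a}.$$
The main step is to prove that
\begin{equation}\label{claim}
\rho_\a\ \text{increases on $\rl$ from $\psi(1-\a)$ to $\infty$.}
\end{equation}
Let $\mu_\a(s)$ be the right-hand side of \eqref{Mellin}. By Stirling's formula,
$\mu_\a(s)$ and $\psi(1+\a s)\mu_\a(s)$ decay exponentially as
$|\Im s|\to\infty$, uniformly in vertical strips and locally uniformly in
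$\a\in(0,1)$. For $\eta\in(-1,0)$, Laplace inversion gives
$$p_\a(y)=\frac1{2\pi\ii}\int_{\Re s=\eta}e^{-sy}\mu_\a(s)\,ds,\qquad
P_\a(y)=-\frac1{2\pi\ii}\int_{\Re s=\eta}e^{-sy}\mu_\a(s)\,\frac{ds}s.$$
Since $\partial_\a\mu_\a(s)=-s\psi(1+\a s)\mu_\a(s)$, we have for every $c\in\rl$
\begin{equation}\label{inv}
\big(\rho_\a(y)-c\big)p_\a(y)\,=\,\frac1{2\pi\ii}\int_{\Re s=\eta}
e^{-sy}\big(\psi(1+\a s)-c\big)\mu_\a(s)\,ds.
\end{equation}
Here any $\eta>-1$ is allowed, by Cauchy's theorem. The exponential decay also
shows that $\rho_\a$ is real-analytic.

Fix $c\ge\psi(1-\a)$. The roots of $\psi(z)=c$ are real, because
$\Im\psi(z)=\Im z\sum_{n\ge0}|z+n|^{-2}$. They are simple and consist of one root
$z_0\ge1-\a$ and one root $z_k\in(-k,1-k)$ for each $k\ge1$. If $z_k<1$, then
$$\psi(z_k-1)\,=\,c+\frac1{1-z_k}\,>\,c.$$
As $\psi$ increases on $(-k-1,-k)$, we deduce that
\begin{equation}\label{gap}
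z_{k+1}<z_k-1\qquad\text{for every $k\ge0$ such that $z_k<1$.}
\end{equation}
Define
$$s_0=\frac{z_0-1}\a\ge-1,\qquad t_k=\frac{z_0-z_k}\a,\qquad
\Xi(w)=\frac{\psi(z_0+\a w)-c}{w\,\Ga(z_0+\a w)}.$$
Since $(\psi-c)/\Ga=-(1/\Ga)'-c/\Ga$, the function $\Xi$ is entire of order at
most one. It is real on $\rl$, and $\Xi(0)=\a\psi'(z_0)/\Ga(z_0)>0$. Its zeros are
simple and are the points $-t_k$, $k\ge1$. By \eqref{gap},
$t_{k+1}-t_k>1/\a>1$ for $k\ge1$. Finally, with $s=s_0+w$,
\begin{equation}\label{fact}
\big(\psi(1+\a s)-c\big)\mu_\a(s)\,=\,w\,\Xi(w)\,\Ga(1+s_0+w).
\end{equation}

\smallskip

\emph{Case $c=\psi(1-\a)$.} Here $z_0=1-\a$ and $s_0=-1$. The right-hand side of
\eqref{fact} is $\Xi(w)\Ga(1+w)$, which has no pole at $w=0$. We may therefore
take $\eta=-1$ in \eqref{inv}. By \eqref{gap} with $k=0$, we have $t_1>1/\a>1$, so
Lemma \ref{L4} applies with $a=1$. By Fourier inversion,
$e^{-y}(\rho_\a(y)-c)p_\a(y)$ is a positive multiple of a probability density.
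Hence $\rho_\a\ge\psi(1-\a)$ on $\rl$.

\smallskip

\emph{Case $c>\psi(1-\a)$.} Here $a=1+s_0>0$ and $t_1-a=(1-z_1)/\a-1>0$. Lemma
\ref{L4} provides a unimodal law. It has a smooth density $f$, since its
characteristic function decays exponentially. Taking $\eta=s_0$ in \eqref{inv},
we obtain
$$e^{s_0y}\big(\rho_\a(y)-c\big)p_\a(y)\,=\,-\,\Xi(0)\Ga(a)\,f'(y).$$
So $\rho_\a-c$ is non-positive to the left of some point and non-negative to the
right of it. It takes both signs, because $f$ is a density.

\smallskip

If we had $\rho_\a(y)>\rho_\a(y')$ for some $y<y'$, any $c$ strictly between these
two values would exceed $\psi(1-\a)$ and contradict the second case. Thus
$\rho_\a$ is non-decreasing, with infimum $\psi(1-\a)$ and supremum $\infty$.
Being analytic, it is increasing. This proves \eqref{claim}.

Let $Q_\a=\log q_\a$. Differentiating $P_\a(Q_\a(u))=u$ in $\a$ gives
$\partial_\a Q_\a(u)=-\rho_\a(Q_\a(u))$, whence
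$$\log\frac{q_\a(u)}{q_\b(u)}\,=\,\int_\a^\b\rho_\tau\big(Q_\tau(u)\big)\,d\tau.$$
By \eqref{claim}, the integrand increases in $u\in(0,1)$ from $\psi(1-\tau)$ to
$\infty$. By monotone convergence, the integral increases from
$\log\Ga(1-\a)-\log\Ga(1-\b)$ to $\infty$. \qed

\medskip

The lower limit in Theorem C gives at once the conjecture of
\cite[Remark 7(b)]{FS}.

\begin{Coro}\label{C1}
For $0<\a<\b<1$, the variable $\M_\b/\Ga(1-\b)$ is stochastically smaller than
$\M_\a/\Ga(1-\a)$.
\end{Coro}

The theorem also decides every comparison between two dilated Mittag-Leffler
functions on the negative half-line. The positivity statement below is the
negative half-line part of \cite[Theorem C]{FS}.

\begin{Coro}\label{C2}
Let $0<\a<\b<1$, $c>0$ and $\Delta(x)=E_\a(-x)-E_\b(-cx)$ for $x>0$. Then $\Delta$
is negative if $c\le\Ga(1-\a)/\Ga(1-\b)$, and positive if
$c\ge\Ga(1+\b)/\Ga(1+\a)$. Otherwise it has exactly one zero, and is negative
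before it and positive after it.
\end{Coro}

\begin{proof}
With $H(m)=\pb[\M_\a\le m]-\pb[c\M_\b\le m]$, we have
$\Delta(x)=x\int_0^\infty e^{-xm}H(m)\,dm$. If $c\le\Ga(1-\a)/\Ga(1-\b)$, then
$H<0$ on $(0,\infty)$ by Theorem C. Otherwise, Theorem C gives $m_0>0$ such that
$H>0$ on $(0,m_0)$ and $H<0$ on $(m_0,\infty)$. Then
$$\frac{e^{xm_0}\Delta(x)}x\,=\,\int_0^\infty e^{x(m_0-m)}H(m)\,dm$$
increases in $x$, from $\int_0^\infty H=c/\Ga(1+\b)-1/\Ga(1+\a)$ to $\infty$.
Since $\Ga(1+t)\Ga(1-t)$ increases on $(0,1)$, the two thresholds are in the
right order, and the result follows.
\end{proof}

We finish with the conjecture of \cite[Remark 4]{FS}.

\begin{Coro}\label{C3}
For all $\lambda,x\ge1$, the mapping $\a\mapsto E_\a(-\lambda x^\a)$ decreases on
$(0,1)$.
\end{Coro}

\begin{proof}
Let $0<\a<\b<1$. Theorem B gives $E_\a(-1)>E_\b(-1)$. By Corollary \ref{C2} with
$c=1$, it follows that $E_\a(-y)>E_\b(-y)$ for all $y\ge1$. Hence
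$$E_\a(-\lambda x^\a)\,>\,E_\b(-\lambda x^\a)\,\ge\,E_\b(-\lambda x^\b).\qedhere$$
\end{proof}

\end{document}
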